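\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\Mod}{\opname{Mod}}
\newcommand{\proj}{\opname{proj}}
\newcommand{\Inj}{\opname{Inj}}
\newcommand{\per}{\opname{per}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\End}{\opname{End}}
\newcommand{\ad}{\opname{ad}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\der}{\mathcal{D}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
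\newcommand{\tr}[1]{\langle #1\rangle}

\begin{document}
\title{On root categories and piecewise hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any finite-dimensional algebra $A$ over a field and any $n\geq 1$, we prove that the orbit category $\der^b(\mod A)/\Sigma^n$ admits a triangulated structure if and only if $A$ is piecewise hereditary. This confirms a conjecture of Stai. For every acyclic quiver $Q$, we list up to derived equivalence all algebras of finite global dimension whose root category is equivalent to that of $kQ$. We also show that the zero weight space of a GIM Lie algebra is either the Cartan subalgebra or infinite-dimensional.
\end{abstract}
\maketitle

\section{Introduction}
The root category $\der^b(\mod A)/\Sigma^2$ of a hereditary algebra $A$ goes back to Happel \cite{H1}. Peng and Xiao showed that it is triangulated and used it to realize the symmetrizable Kac--Moody algebras \cite{PX1,PX2}. By Keller \cite{K2}, the orbit category is still triangulated when $A$ is \emph{piecewise hereditary}, that is, derived equivalent to a hereditary abelian category.

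For any $A$ of finite global dimension, Fu \cite{Fu} defined the root category $\cR_A$ as Keller's triangulated hull of the orbit category. He gave an algebra for which the canonical functor $\pi_A:\der^b(\mod A)\to\cR_A$ is not dense. He proved that $\cR_A\simeq\cR_{kQ}$ forces $A$ to be derived equivalent to $kQ$ when $Q$ is Dynkin or of type $\widetilde D$ or $\widetilde E$, and asked which algebras share a root category in general. He also used $\cR_A$ to show that certain GIM Lie algebras have a zero weight space larger than the Cartan subalgebra.

Stai \cite{S1,S2} conjectured that, for $A$ of finite global dimension, $\der^b(\mod A)/\Sigma^n$ equals its triangulated hull only if $A$ is piecewise hereditary. Amiot and Oppermann \cite{AO1} had made a similar conjecture for cluster categories. Stai proved his conjecture for algebras with oriented cycles, for quadratic monomial algebras violating the clock condition, and for stably hereditary and gentle one-cycle algebras. These are the strongest earlier results known to us.

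In this paper we prove Stai's conjecture in a stronger form. The field and the global dimension are arbitrary, and we exclude \emph{every} triangulated structure on the orbit category (Theorem~\ref{t:orbit}). Next we extend Fu's theorem on Dynkin quivers to all acyclic quivers (Theorem~\ref{t:quiver}). The algebras with root category $\cR_{kQ}$ are, up to derived equivalence, explicit trivial extensions indexed by the cuts of $Q$. Fu's conclusion holds for a connected $Q$ exactly when $Q$ is a tree, multiple edges being allowed. Over an algebraically closed field, this and Proposition~\ref{p:canonical} answer Fu's question for all connected piecewise hereditary algebras. We do not answer it for arbitrary algebras.

The paper is organized as follows. Section~2 gives a criterion for a periodic complex to come from a bounded one. Section~3 proves Stai's conjecture by gluing indecomposable complexes of least possible size. Section~4 contains the classification. In Section~5 we use the double cover of Slodowy and Berman to show that the zero weight spaces considered by Fu are infinite-dimensional.

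Throughout, $k$ is a field, algebras are finite-dimensional over $k$, modules are right modules, and equivalences are $k$-linear triangle equivalences. We write $\thick(M)$ for the thick subcategory generated by $M$.

\section{Root categories and periodic complexes}
\subsection{Periodic complexes}
For a complex $(X,\partial)$, let $X\tr{i}$ be the complex with $X\tr{i}^j=X^{j-i}$ and the same differential, so that $X\tr{i}\cong\Sigma^{-i}X$. Let $\ck_n(\proj A)$ be the category of $n$-periodic complexes of finitely generated projective modules, with periodic morphisms modulo periodic homotopies. Put $\pi X=\bigoplus_{j\in\Z}X\tr{jn}$, and let $\rho$ be the functor which forgets periodicity. Then $\pi$ embeds $\ck^b(\proj A)/\Sigma^n$ fully into $\ck_n(\proj A)$, and objects in its essential image are called \emph{gradable}. If $A$ has finite global dimension, then by Stai \cite{S1} and Zhao \cite{Zh}
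\[\cR_A=\ck_2(\proj A)=\thick(\pi A),\qquad \pi_A=\pi.\]

A morphism between projective modules is \emph{radical} if its image lies in the radical. A complex is \emph{minimal} if its differentials are radical. Every bounded or periodic complex over $\proj A$ is the sum of a minimal and a contractible one, and a homotopy equivalence between minimal complexes is an isomorphism. We always represent objects of $\ck^b(\proj A)$ by minimal complexes. The \emph{size} of such an object is $|X|=\sum_i\dim_kX^i$, and its \emph{length} is the number of its nonzero terms.

We use the theorem of Happel and Zacharia \cite{HZ}: \emph{$A$ is piecewise hereditary if and only if the indecomposable objects of $\ck^b(\proj A)$ have bounded length.}

\subsection{Bridges}
Let $X$ be a complex of finitely generated modules. For an interval $I\subseteq\Z$, let $X_I$ be the brutal truncation of $X$ to the degrees in $I$. A \emph{bridge of $X$ over $I=[a,b]$} is an indecomposable direct summand $B$ of the complex $X_I$ with $B^a\neq0\neq B^b$. We count bridges with their Krull--Schmidt multiplicities. We call $X$ \emph{unbroken} if it has a bridge over every finite interval.

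\begin{lemma}\label{l:bridge}
\begin{enumerate}
\item If $X$ has a bridge over $J$, it has a bridge over every interval $I\subseteq J$.
\item If an endomorphism of $X$ is invertible in one of the degrees $a,b$ and zero in the other, then $X$ has no bridge over $[a,b]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $X$ is itself a bridge over $J$. If it has no bridge over $I=[a,b]$, then $X_I=G\oplus H$ with $G^b=0=H^a$. The terms of degree $<a$ together with $G$ form a subcomplex of $X$. So do the terms of degree $>b$ together with $H$. These subcomplexes are nonzero and complementary, a contradiction.

(2) In the Fitting decomposition of $X_{[a,b]}$, one summand vanishes in degree $a$ and the other in degree $b$.
\end{proof}

In particular, the support of an indecomposable bounded complex is an interval, and the complex has a bridge over each subinterval.

\subsection{Gradable complexes}
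\begin{lemma}\label{l:gradable}
A minimal complex $Z\in\ck_n(\proj A)$ is gradable if and only if $\rho Z$ is not unbroken.
\end{lemma}
\begin{proof}
If $X$ is bounded, $\rho\pi X$ has no bridge over long intervals. This gives one implication.

Conversely, suppose that $T=\rho Z\neq0$ is not unbroken. By periodicity and Lemma~\ref{l:bridge}, there is an $\ell$ such that $T$ has no bridge over any interval $[i,i+\ell]$. Choose $i$ with $T^i\neq0$, and an indecomposable summand $X$ of $T_{[i-\ell,i+\ell]}$ with $X^i\neq0$. Then $X$ vanishes in degrees $i\pm\ell$, so it is a summand of $T$.

The translates of the inclusion and of the projection give periodic morphisms $\pi X\to Z\to\pi X$. Their composite is $1+w$, where the components of $w$ are morphisms $X\tr{jn}\to X\tr{j'n}$ with $j\neq j'$. These are non-isomorphisms between indecomposables of the same size, so $w$ is nilpotent by the Harada--Sai lemma. Thus $\pi X$ is a summand of $Z$. We conclude by induction on the dimension of one period.
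\end{proof}

The next lemma is the analogue of the familiar fact that rigid modules over a graded algebra are gradable.

\begin{lemma}\label{l:rigid}
If $Z\in\ck_n(\proj A)$ and $\Hom(Z,\Sigma Z)=0$, then $Z$ is gradable.
\end{lemma}
\begin{proof}
Take $Z$ minimal and put $T=\rho Z$. Let $E$ be the complex with $E^p=\bigoplus_i\Hom_A(T^i,T^{i+p})$ and differential the graded commutator $[\partial,-]$. Translation by $n$ makes $E$ a complex of finitely generated free $k[t^{\pm1}]$-modules, and $H^1(E/(t-1)E)=\Hom(Z,\Sigma Z)=0$. So $t-1$ is surjective on the noetherian module $H^1(E)$, and therefore injective.

Each component $\partial^i$ is a cocycle in $E^1$, and $[\partial,1_{T^i}]=\partial^i-\partial^{i-1}$. The class of $\partial^0$ is thus fixed by $t$, so $\partial^0=[\partial,h]$ with $h\in E^0$. The projection $p$ onto the degrees $\leq0$ also satisfies $[\partial,p]=\partial^0$. Hence $p-h$ is an endomorphism of $T$ which is the identity in degrees $\ll0$ and zero in degrees $\gg0$. Now apply Lemmas~\ref{l:bridge} and~\ref{l:gradable}.
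\end{proof}

\section{Triangulated orbit categories}
\begin{theorem}\label{t:orbit}
For any finite-dimensional algebra $A$ and any $n\geq1$, the following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is piecewise hereditary;
\item[(b)] every object of $\ck_n(\proj A)$ is gradable;
\item[(c)] the additive category $\der^b(\mod A)/\Sigma^n$ admits a triangulated structure.
\end{enumerate}
In particular, for $A$ of finite global dimension, $\pi_A:\der^b(\mod A)\to\cR_A$ is dense if and only if $A$ is piecewise hereditary.
\end{theorem}
The proof occupies the rest of this section.

\subsection{Merging indecomposable complexes}
Cones of morphisms between indecomposables were used in \cite{HZ} to produce long complexes. We need a construction of this kind which also controls the size. Call a pair $(Y,Z)$ of indecomposables of $\ck^b(\proj A)$ \emph{linked} if there is a nonzero morphism $Y\to Z$ or $Z\to\Sigma Y$. Such a morphism is a \emph{link}.

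\begin{lemma}\label{l:merge}
Let $\cy,\cz$ be classes of indecomposables closed under isomorphism, and let $(Y_0,Z_0)\in\cy\times\cz$ be linked. Call $(Y,Z)\in\cy\times\cz$ \emph{small} if $|Y|\leq|Y_0|$ and $|Z|\leq|Z_0|$. Assume for every small pair:
\begin{enumerate}
\item[(i)] in any triangle $Y\to Z\to C\to\Sigma Y$, the object $C$ has a summand in $\Sigma\cy$ and a summand in $\cz$;
\item[(ii)] in any triangle $Y\to D\to Z\to\Sigma Y$, the object $D$ has a summand in $\cy$ and a summand in $\cz$.
\end{enumerate}
Then there is an object $U\in(\cy\cup\Sigma\cy)\cap\cz$ with $|U|\leq|Y_0|+|Z_0|$.
\end{lemma}
\begin{proof}
We first recall a standard fact. Let $X_1\to E\to X_2\to\Sigma X_1$ be a non-split triangle with $X_1,X_2$ indecomposable, and let $E'$ be a nonzero summand of $E$. Then both components $X_1\to E'$ and $E'\to X_2$ are nonzero. Indeed, if the first vanishes, the second is a split monomorphism, hence invertible, and the triangle splits. The other case is dual.

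Suppose that no $U$ exists. Call a small linked pair \emph{extremal} if $|Y|+|Z|$ is least possible. Let $(Y,Z)$ be extremal, with link $f$.

If $f:Y\to Z$, its cone $C$ has summands $C'\in\Sigma\cy$ and $C''\in\cz$. They are not isomorphic, as there is no $U$. So $C'\oplus C''$ is a summand of $C$, and
\[|C'|+|C''|\leq|C|\leq|Y|+|Z|.\]
The components $Z\to C'$ and $C''\to\Sigma Y$ are links of the pairs $(\Sigma^{-1}C',Z)$ and $(Y,C'')$. Extremality gives $|C'|\geq|Y|$ and $|C''|\geq|Z|$. Hence all these inequalities are equalities. Therefore $C=C'\oplus C''$, both new pairs are extremal, and the usual mapping cone of $f$ is a minimal complex. The last statement means that $f$ is radical in each degree.

If $f:Z\to\Sigma Y$, the same argument applies to $D$, with the links $D'\to Z$ and $Y\to D''$. We get $D=D'\oplus D''$ with $(D',Z)$ and $(Y,D'')$ extremal, $|D'|=|Y|$, and $f$ radical. So \emph{every link of every extremal pair is radical}.

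In the first case, $Z\to C'\oplus C''$ is a split monomorphism in each degree. Its component $Z\to C'$ is a link of an extremal pair, hence radical. So $Z\to C''$ is a split monomorphism in each degree. Since $|Z|=|C''|$, it is an isomorphism. Thus the triangle splits and $f=0$, a contradiction. In the second case $Y\to D''$ is radical, so $Y\to D'$ is an isomorphism, and again $f=0$.
\end{proof}

\subsection{Gluing long complexes}
In this subsection and the next, $A$ is connected and not piecewise hereditary. By \cite{HZ} and Lemma~\ref{l:bridge}, there are indecomposables of every length $p\geq1$. Let $s(p)$ be the least size of one of them. Passing to a bridge over all degrees but the last shows that
\begin{equation}\label{e:mono}
s(p+1)\geq s(p)+1.
\end{equation}
Put $d=\dim_kA$ and $c=2d+3$.

\begin{proposition}\label{p:glue}
Let $p,q>2c$. Let $X,X'$ be indecomposables with supports $[1,p]$, $[1,q]$ and sizes $s(p)$, $s(q)$. Let $L$ be a bridge of $X$ over $[1,p-c]$, and $R$ a bridge of $X'$ over $[c+1,q]$. Then there are an integer $m>p-c$ and an indecomposable $U$ such that
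\begin{enumerate}
\item $|U|\leq s(p)+s(q)+d$;
\item $L$ is a summand of $U_{\leq p-c}$, and $R\tr{m}$ is a summand of $U_{\geq m+c+1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cy$ be the class of indecomposables $Y$ such that $L$ is a summand of $Y_{\leq p-c}$. It contains $X$, and has the following property.

$(*)$ \emph{If $Y\in\cy$ and $N$ vanishes in degrees $\leq p-c+1$, then any extension of $Y$ and $N$, in either order, has a summand in $\cy$.}

Indeed, the extension is represented by a complex equal to $Y$ in degrees $\leq p-c+1$. Its contractible summands vanish in degrees $\leq p-c$. So its minimal form has the truncation $Y_{\leq p-c}$, and Krull--Schmidt applies. Note that if $N$ satisfies the hypothesis of $(*)$, so does $\Sigma^{-1}N$.

Call two objects \emph{adjacent} if there is a nonzero morphism between them in some direction. If indecomposables $Y$ and $W$ are adjacent, then $(Y,W)$ or $(Y,\Sigma W)$ is linked. Since $A$ is connected, there are pairwise non-isomorphic indecomposable projectives $P_1,\dots,P_r$, consecutive ones being adjacent, such that $P_1$ is a summand of $X^p$ and $P_r$ is a summand of $(X')^1$. We have $r\leq\sum|P_i|\leq d$. Put
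\[W_i=P_i\tr{p}\quad(1\leq i\leq r),\qquad W_{r+1}=X'\tr{p-1}.\]
The inclusion $W_1\to X$ and the projection $W_{r+1}\to W_r$ are not null-homotopic, by minimality. So consecutive terms of $X,W_1,\dots,W_{r+1}$ are adjacent.

\emph{Step 1.} We construct $Y_i\in\cy$ for $0\leq i\leq r$, with $|Y_i|\leq s(p)+|P_1|+\dots+|P_i|$, such that $Y_i$ is adjacent to $\Sigma^jW_{i+1}$ for some $j$ with $|j|\leq i$.

Take $Y_0=X$. Given $Y_i$ with $i<r$, choose $l\in\{j,j+1\}$ so that $(Y_i,Z_0)$ is linked, where $Z_0=\Sigma^lW_{i+1}$. The complex $W=\Sigma^lW_{i+2}$ vanishes in degrees $<p-d$. Let $F$ be one of the functors $\Hom(W,-)$, $\Hom(-,W)$ with $F(Z_0)\neq0$. It suffices to find $Y\in\cy$ with $|Y|\leq|Y_i|+|Z_0|$ and $F(Y\oplus\Sigma Y)\neq0$. Such a $Y$ is adjacent to $\Sigma^lW_{i+2}$ or $\Sigma^{l-1}W_{i+2}$, and can serve as $Y_{i+1}$.

Suppose there is none. Let $\cz$ consist of the indecomposables on which $F$ is nonzero. We check the hypotheses of Lemma~\ref{l:merge} for the linked pair $(Y_i,Z_0)$. Let $(Y,Z)$ be small. Then $F(Y)=F(\Sigma Y)=0$, so $F(C)\neq0$ in (i) and $F(D)\neq0$ in (ii). This gives the summands in $\cz$. The complex $Z$ has length at most $d$, and its support meets that of $W$. So $Z$ vanishes in degrees $\leq p-2d$, and $(*)$ gives the summands in $\Sigma\cy$ and $\cy$. The lemma now produces a $Y$ of the excluded kind, a contradiction.

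\emph{Step 2.} By Step 1, $(Y_r,X'\tr{m})$ is linked for some $m\geq p-d-2$. Now let $\cz$ be the class of indecomposables $Z$ such that $R\tr{m}$ is a summand of $Z_{\geq m+c+1}$. It satisfies the mirror image of $(*)$, for complexes $N$ vanishing in degrees $\geq m+c$.

Let $(Y,Z)$ be small with respect to $(Y_r,X'\tr{m})$. We have $Y^1\neq0$ and $|Y|\leq s(p)+d$. By \eqref{e:mono}, $Y$ has length at most $p+d$. Since $m+c>p+d$, both $Y$ and $\Sigma Y$ vanish in degrees $\geq m+c$. Similarly, $Z^{m+q}\neq0$ and $|Z|\leq s(q)$, so $Z$ vanishes in degrees $\leq m$, and $m\geq p-c+1$. Thus $(*)$ and its mirror image give (i) and (ii).

Lemma~\ref{l:merge} yields $U\in(\cy\cup\Sigma\cy)\cap\cz$ satisfying (1). If $U\notin\cy$, replace $U$ by $\Sigma^{-1}U$ and $m$ by $m+1$.
\end{proof}

\subsection{An unbroken periodic complex}
\begin{proposition}\label{p:unbroken}
There is an unbroken minimal $1$-periodic complex of finitely generated projective $A$-modules.
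\end{proposition}
\begin{proof}
Apply Proposition~\ref{p:glue} with $q=2c+1$. The resulting $U$ is nonzero in degrees $1$ and $m+q>p$. So $s(p+1)\leq s(p)+s(2c+1)+d$ for all $p>2c$. Thus $s(p)-s(p-2c)$ is bounded, while $s(p)\to\infty$. Fix $p>4c$ with
\begin{equation}\label{e:three}
2s(p)+d<3s(p-2c).
\end{equation}
Let $X$ be indecomposable with support $[1,p]$ and size $s(p)$, and put $I=[a,b]=[c+1,p-c]$. A bridge over $I$ has size at least $s(p-2c)$. By \eqref{e:three}, $X$ has exactly one bridge $B$ over $I$.

Apply Proposition~\ref{p:glue} with $X'=X$. Both $L$ and $R$ have a bridge over $I$, which must be isomorphic to $B$. So $U$ has the bridges $B$ and $B\tr{m}$ over the disjoint intervals $I$ and $I+m$. By \eqref{e:three}, it has no further bridge over either interval.

Let $V$ be a bridge of $U$ over $[a,b+m]$. By Lemma~\ref{l:bridge}, we can write
\[V_I=B\oplus G,\qquad V_{I+m}=(B\oplus H)\tr{m},\]
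where $G$ and $H$ have no bridge over $I$. A nonzero summand of $G$ vanishing in degree $b$ would be a proper summand of $V$. Hence every indecomposable summand of $G$ vanishes in degree $a$, so $G^a=0$. Symmetrically, $H^b=0$.

Define an $m$-periodic sequence of modules and maps $T$ by
\[T_I=B\oplus G\oplus H,\qquad T_{[b,a+m]}=V_{[b,a+m]}.\]
These prescriptions agree in degrees $b$ and $a+m$, since $H^b=0=G^a$. We have
\begin{equation}\label{e:T}
T_{[a,b+m]}=H\oplus V\oplus G\tr{m}.
\end{equation}
Any three consecutive degrees lie in a translate of $[a,b+m]$ by a multiple of $m$. So $T$ is a minimal complex.

Let $N\geq1$, and decompose $T_{[a,b+Nm]}$ into indecomposables. For each $0\leq j\leq N$, exactly one summand has a bridge over $I+jm$, because $T$ has exactly one such bridge. For $j<N$, by \eqref{e:T}, some summand has a bridge over $[a+jm,b+(j+1)m]$, and hence over both $I+jm$ and $I+(j+1)m$. So the same summand occurs for every $j$, and it is a bridge over $[a,b+Nm]$. By periodicity and Lemma~\ref{l:bridge}, $T$ is unbroken. Finally, $\bigoplus_{i=0}^{m-1}T\tr{i}$ is unbroken and isomorphic to a $1$-periodic complex.
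\end{proof}

\subsection{Proof of Theorem~\ref{t:orbit}}
Assume (a). Bridges of minimal complexes have bounded length by \cite{HZ}, so Lemma~\ref{l:gradable} gives (b). Also $A$ has finite global dimension, so the orbit category is equivalent to $\ck_n(\proj A)$. This gives (c), as in \cite{K2}.

Assume that (a) fails. Proposition~\ref{p:unbroken}, applied to a suitable block of $A$, gives an unbroken minimal $n$-periodic complex. By Lemma~\ref{l:gradable}, (b) fails. Applying the Nakayama functor, we also get an $n$-periodic complex $Z$ of finitely generated injective modules with $T=\rho Z$ unbroken. Its differentials lie in the radical of the category of these modules. We use $Z$ to disprove (c).

Let $\ck=\ck(\Inj A)$ and $\ck_n=\ck_n(\Inj A)$ be the homotopy categories of all, respectively $n$-periodic, complexes of injective modules. The functor $\pi:\ck\to\ck_n$ is left adjoint to $\rho$. Injective resolutions identify $\der^b(\mod A)$ with the category $\ck^c$ of compact objects \cite{Kr2}. The full subcategory $\co=\pi\ck^c$ is equivalent to $\der^b(\mod A)/\Sigma^n$, and it compactly generates $\ck_n$ \cite[Theorem~1 and \S2]{Liu}. Since $Z$ has finitely generated terms, it is compact, so $Z\in\thick(\co)$ by \cite{Ne}.

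We use the following fact twice: a contravariant additive functor on an essentially small triangulated category is cohomological if and only if it is a filtered colimit of representable functors \cite[\S2]{Kr1}. For $W\in\ck_n$, put $H_W=\Hom(-,W)|_{\co}$.

The sequence $0\to\pi T\xrightarrow{1-t}\pi T\to Z\to0$, where $t$ is the shift of summands, is split exact in each degree. It splits as a sequence of complexes after applying $\rho$. By adjunction, we get an exact sequence
\begin{equation}\label{e:flat}
0\to H_{\pi T}\to H_{\pi T}\to H_Z\to0.
\end{equation}
Write $\Hom(-,T)|_{\ck^c}=\varinjlim\Hom(-,X_\lambda)$ with $X_\lambda\in\ck^c$. For compact $X$ and any $Y\in\ck$, we have $\Hom(\pi X,\pi Y)=\bigoplus_j\Hom(X\tr{jn},Y)$. Hence $H_{\pi T}=\varinjlim H_{\pi X_\lambda}$.

Now suppose that $\co$ has some triangulated structure. Then $H_{\pi T}$ is cohomological for that structure, and so is $H_Z$ by \eqref{e:flat}. So there is a filtered system of morphisms $O_\mu\to Z$, with $O_\mu\in\co$, such that
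\[\varinjlim\Hom(W,O_\mu)\longrightarrow\Hom(W,Z)\]
is bijective for $W\in\co$. Both sides are cohomological in $W$ for the standard structure of $\ck_n$, and $\co$ is stable under $\Sigma^{\pm1}$. The map is therefore bijective on $\thick(\co)$. Taking $W=Z$, we see that $Z$ is a summand of some $O_\mu=\pi X$, with $X$ bounded below.

Thus there are chain maps $T\xrightarrow{u}\bigoplus_jX\tr{jn}\xrightarrow{v}T$ with $vu$ homotopic to $1$. Let $e$ be the projection onto finitely many summands $X\tr{jn}$ whose sum contains $u(T^0)$. In degree $0$, the endomorphism $veu$ equals $vu$, which is the identity plus a radical map and so is invertible. In degrees $\ll0$ it vanishes. By Lemma~\ref{l:bridge}, $T$ is not unbroken, a contradiction. \qed

\begin{remark}
The algebras $A_W$ attached to the $14$ exceptional unimodular singularities are not piecewise hereditary \cite[\S3.1]{Fu}. So their $2$-periodic orbit categories are not triangulated, which settles a question left open there.
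\end{remark}

\section{The root categories of acyclic quivers}
In this section $A$ has finite global dimension, and $Q$ is a finite connected acyclic quiver. An arrow $\alpha$ goes from $s\alpha$ to $t\alpha$. Paths are composed from left to right, so modules are representations. A \emph{cycle} of $Q$ means a cycle of the underlying graph without repeated vertices; two parallel arrows form a cycle of length $2$.

For a set $C$ of arrows, let $\Gamma$ be the path algebra of the quiver obtained by deleting $C$. Define the trivial extension
\[A_C=\Gamma\ltimes\bigoplus_{\alpha\in C}\Hom_k(\Gamma e_{s\alpha},\Gamma e_{t\alpha}),\qquad(\gamma f\gamma')(x)=\gamma f(\gamma'x).\]
Call $C$ a \emph{cut} if it consists of all arrows joining some set of vertices to its complement, in either direction. The empty set is a cut, and $A_\emptyset=kQ$. Call $C$ \emph{balanced} if every cycle passes through as many arrows of $C$ forwards as backwards.

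\begin{theorem}\label{t:quiver}
The algebras $A_C$ have finite global dimension, and the following hold.
\begin{enumerate}
\item $\cR_A\simeq\cR_{kQ}$ if and only if $A$ is derived equivalent to $A_C$ for some cut $C$.
\item If the cut $C$ is balanced, $A_C$ is derived equivalent to $kQ$. Otherwise $A_C$ is not piecewise hereditary.
\item Every $A$ with $\cR_A\simeq\cR_{kQ}$ is derived equivalent to $kQ$ if and only if $Q$ has no cycle of length at least $3$.
\end{enumerate}
\end{theorem}
In particular, at most $2^{|Q_0|-1}$ derived equivalence classes have root category $\cR_{kQ}$. Part (3) contains \cite[Theorem~4.3 and Proposition~4.4]{Fu}. The idea of comparing algebras with the same triangulated hull through gradings appears, for cluster categories, in \cite{AO2}.

\subsection{Lifting equivalences}
\begin{lemma}\label{l:lift}
Let $B$ be basic of finite global dimension, with a complete set of primitive orthogonal idempotents $e_v$. Suppose that $\cR_B\simeq\cR_A$. Then $\der^b(\mod A)=\thick(M)$ for an object $M=\bigoplus M_v$ such that $\bigoplus_i\Hom(M,\Sigma^iM)$ lives in even degrees and is isomorphic to $B$ as an ungraded algebra, with $1_{M_v}$ corresponding to $e_v$.
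\end{lemma}
\begin{proof}
By Lemma~\ref{l:rigid}, the image of $\pi(e_vB)$ in $\cR_A$ has the form $\pi M_v$. The statements about morphisms follow from $\End(\pi M)\cong B$ and $\Hom(\pi M,\Sigma\pi M)=0$. We have $\pi A\in\thick(\pi M)$. Applying $\rho$, we find that $A$ lies in the localizing subcategory of $\der(\Mod A)$ generated by $M$. As $A$ and $M$ are compact, $A\in\thick(M)$ by \cite{Ne}.
\end{proof}

For $\delta:Q_1\to\Z$, let $\Lambda_\delta$ be the graded path algebra, viewed as a dg algebra with zero differential. Call $\delta$ and $\delta'$ \emph{equivalent} if $\delta'(\alpha)=\delta(\alpha)+h(s\alpha)-h(t\alpha)$ for some $h:Q_0\to\Z$. Shifting the generators $e_v\Lambda_\delta$ then gives $\per\Lambda_\delta\simeq\per\Lambda_{\delta'}$.

\begin{proposition}\label{p:even}
We have $\cR_A\simeq\cR_{kQ}$ if and only if $\der^b(\mod A)\simeq\per\Lambda_\delta$ for some $\delta:Q_1\to2\Z$.
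\end{proposition}
\begin{proof}
Suppose that $\cR_A\simeq\cR_{kQ}$. Take $M$ as in Lemma~\ref{l:lift}, with each $M_v$ a bounded complex of projectives. It defines an even grading of $kQ$ with the $e_v$ in degree $0$. The radical $J=\bigoplus_{u\neq v}e_ukQe_v$ is homogeneous. Lifting homogeneous bases of the spaces $e_u(J/J^2)e_v$ identifies this graded algebra with some $\Lambda_\delta$. Send each $e_v$ to $1_{M_v}$, and each arrow to a cocycle representing it between the corresponding summands. Since there are no relations, this defines a quasi-isomorphism of dg algebras $\Lambda_\delta\to\End_A^\bullet(M)$. Hence $\per\Lambda_\delta\simeq\thick(M)=\der^b(\mod A)$ by \cite{K1}.

Conversely, given such an equivalence, let $M_v$ be the image of $e_v\Lambda_\delta$. As before, we get a quasi-isomorphism $\Lambda_\delta\to\End_A^\bullet(M)$. As $\delta$ is even, $\pi M$ becomes a $2$-periodic complex of $kQ$-$A$-bimodules. The triangle functor
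\[-\otimes_{kQ}\pi M:\ck_2(\proj kQ)\to\ck_2(\proj A)\]
sends the generator $\pi(kQ)$ to the generator $\pi M$. It is bijective on morphisms between the shifts of this generator. Both categories are idempotent complete, so it is an equivalence.
\end{proof}

\subsection{Graded quivers with a tilting object}
Let $\chi_C$ be the characteristic function of $C\subseteq Q_1$. For earlier work on graded quivers of type $\widetilde A$ see \cite{KY}, and for the powers of the Serre functor of graded quivers with two vertices see \cite{El}.

\begin{proposition}\label{p:tilting}
\begin{enumerate}
\item For every $C\subseteq Q_1$, the algebra $A_C$ has finite global dimension, and $\per\Lambda_{\chi_C}\simeq\der^b(\mod A_C)$.
\item If $\per\Lambda_\delta\simeq\der^b(\mod A)$, then $\delta$ is equivalent to some $\chi_C$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $\Lambda=\Lambda_{\chi_C}$. Let $T$ be its quotient $\Gamma$, viewed as a dg $\Lambda$-module in degree $0$. Splitting paths at their first arrow in $C$ gives a resolution by graded projectives, compatible with the left action of $\Gamma$:
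\[0\to P=\bigoplus_{\alpha\in C}\Gamma e_{s\alpha}\otimes_k\alpha\Lambda\to\Lambda\to T\to0.\]
Here $P$ is generated in degree $1$. So $\Hom(T,\Sigma^iT)=0$ for $i\neq0$, and $\End(T)$ is an extension of $\Gamma$ by the bimodule
\[E=\Hom(\Sigma P,T)=\bigoplus_{\alpha\in C}\Hom_k(\Gamma e_{s\alpha},\Gamma e_{t\alpha}).\]
Left multiplication splits the extension. Elements of $E$ factor through $\Sigma P$ and induce zero in cohomology, so $E^2=0$. Thus $\End(T)\cong A_C$.

Since $\Gamma$ has finite global dimension, $\thick(T)$ contains all simple $\Lambda$-modules. So it equals $\per\Lambda$, and it contains every dg module with finite-dimensional total cohomology. By \cite{K1}, $\der(\Lambda)\simeq\der(\Mod A_C)$. This equivalence preserves both perfectness and finite-dimensionality of total cohomology. Hence the simple $A_C$-modules are perfect.

(2) Put $\Lambda=\Lambda_\delta$, and let $S$ denote the Serre functor of either category. The functor $S^{-1}=\RHom_A(\Hom_k(A,k),-)$ preserves each subcategory $\der^{\geq a}$ of $\der^b(\mod A)$. So there is an $i_0$ such that
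\begin{equation}\label{e:serre}
\Hom(\Lambda,\Sigma^iS^{-N}\Lambda)=0\qquad\text{for all }i<i_0\text{ and }N\geq0.
\end{equation}
On $\per\Lambda$, the functor $S^{-1}$ is the tensor product with the bimodule $\Theta=\RHom_{\Lambda^e}(\Lambda,\Lambda^e)$; see \cite{K3}. Compute $\Theta$ from the standard two-term bimodule resolution of $\Lambda$. Then $\bigoplus_{N\geq0}\Theta^{\otimes_\Lambda N}$ is the following dg path algebra, as in \cite{K3}. Its quiver is the double $\overline Q$, with $\deg\alpha^*=1-\delta(\alpha)$, together with a loop of degree $0$ at each vertex. The differential kills the arrows of $\overline Q$, and sends each loop to a signed sum of paths $\alpha\alpha^*$ and $\alpha^*\alpha$.

Suppose that $\overline Q$ has a closed path $\gamma$ of negative degree. We may take $\gamma$ without repeated vertices. Since $\alpha\alpha^*$ has degree $1$, no power of $\gamma$ contains a subpath $\alpha\alpha^*$ or $\alpha^*\alpha$. Every coboundary is a combination of paths which do contain one. So the powers of $\gamma$ give nonzero cohomology classes of arbitrarily negative degree, contradicting \eqref{e:serre}.

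We can therefore define $h(v)$ as the least degree of a path in $\overline Q$ ending at $v$. Then
\[h(t\alpha)\leq h(s\alpha)+\delta(\alpha),\qquad h(s\alpha)\leq h(t\alpha)+1-\delta(\alpha).\]
Thus $\delta(\alpha)+h(s\alpha)-h(t\alpha)\in\{0,1\}$ for every $\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:quiver}}
The function $\chi_C$ is equivalent to an even function if and only if $\chi_C(\alpha)\equiv h(s\alpha)-h(t\alpha)$ modulo $2$ for some $h$, that is, if and only if $C$ is a cut. So (1) follows from Propositions~\ref{p:even} and~\ref{p:tilting}.

(2) If $C$ is balanced, $\chi_C$ is equivalent to $0$, and $\der^b(\mod A_C)\simeq\per kQ$. Otherwise the signed sum $w$ of $\chi_C$ along some cycle is nonzero. It is even, since $C$ is a cut. Let $N$ be the string module of the walk going once around this cycle, from a vertex $v$ back to $v$. It is indecomposable \cite{BR}. It is a graded $\Lambda_{\chi_C}$-module, and the two basis vectors of $Ne_v$ have degrees differing by $w$. So $\Hom(e_v\Lambda_{\chi_C},\Sigma^iN)\neq0$ for two values of $i$ at distance at least $2$. This is impossible for two indecomposables in the bounded derived category of a hereditary abelian category.

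(3) If all cycles have length $2$, every cut is balanced, because a cut contains both or neither of two parallel arrows. A cycle of length at least $3$ has two arrows pointing the same way around it. Deleting them splits the cycle into two arcs. The vertex set of one arc defines a cut meeting the cycle in exactly these two arrows, and this cut is not balanced. Now apply (1) and (2). \qed

\subsection{Canonical algebras}
\begin{proposition}\label{p:canonical}
Let $B$ be a canonical algebra with at least three arms, each of length at least $2$. If $\cR_A\simeq\cR_B$, then $A$ is derived equivalent to $B$.
\end{proposition}
\begin{proof}
Consider the grading of $B$ given by Lemma~\ref{l:lift}. Each arrow spans a space $e_uBe_v$, so it is homogeneous. The paths along the arms are then homogeneous, pairwise non-proportional elements of a two-dimensional space. There are at least three of them, so they all have the same degree. Hence we can shift the $M_v$ so that all arrows have degree $0$. Then $M$ is a tilting complex with endomorphism algebra $B$, and Rickard's theorem \cite{Ri} applies.
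\end{proof}

Over an algebraically closed field, every connected piecewise hereditary algebra is derived equivalent to some $kQ$ or to such a $B$, by Happel \cite{H2}. So we have found all algebras which share a root category with one of them.

\section{Zero weight spaces of GIM Lie algebras}
Let $(a_{ij})$ be a generalized intersection matrix with root basis $\Delta=\{\alpha_i\}$. Let $\mg$ be its complex GIM Lie algebra, with generators $\mh$ and $e_p$ for $p\in\pm\Delta$, as in \cite{Sl} and \cite[\S5.1]{Fu}. Slodowy asked whether $\mg_0=\mh$. The first counterexamples are due to Alpen (see \cite{Fu}). For a family of matrices indexed by $m\geq1$ and $n\geq2$, Fu obtained the bound $\dim[\mg,\mg]_0\geq m+n+2$ \cite[Theorem~5.2]{Fu}, and remarked that it can be raised to $(m+1)n+1$.

Join $i\neq j$ by an edge when $a_{ij}\neq0$. Call a cycle of this graph \emph{odd} if an odd number of its edges have $a_{ij}>0$. Fu's matrices have the odd cycle $0,1,2$. The following statement is a short consequence of the double cover construction, which is due to Slodowy \cite{Sl} and Berman \cite{Be}.

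\begin{theorem}
If there is no odd cycle, then $\mg_0=\mh$. Otherwise $[\mg,\mg]_0$ is infinite-dimensional.
\end{theorem}
\begin{proof}
If there is no odd cycle, changing the signs of some $\alpha_i$ gives a generalized Cartan matrix. The defining relations are invariant under this change, and the triangular decomposition gives $\mg_0=\mh$.

In general, define a generalized Cartan matrix indexed by $\pm\Delta$ by $b_{pp}=2$, $b_{p,-p}=0$, and $b_{pq}=\min(0,q(p^\vee))$ for $q\neq\pm p$. Then $b_{-p,-q}=b_{pq}$ and $b_{pq}-b_{-p,q}=q(p^\vee)$. Let $E_p,F_p,H_p$ be the Chevalley generators of its Kac--Moody algebra, and put $x_p=E_p+F_{-p}$. We have
\[[x_p,x_{-p}]=H_p-H_{-p},\qquad[H_p-H_{-p},x_q]=q(p^\vee)x_q.\]
For $q\neq\pm p$ and $r=1-b_{pq}$, we also have
\[(\ad x_p)^rx_q=(\ad E_p)^rE_q+(\ad F_{-p})^rF_{-q}=0.\]
By the presentation of $[\mg,\mg]$ recalled in \cite[\S5.1]{Fu}, the assignment $e_p\mapsto x_p$ defines a homomorphism on $[\mg,\mg]$.

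An odd cycle lifts to a cycle in the diagram of $(b_{pq})$ whose vertex set $V$ satisfies $V=-V$. Let $\theta$ be the sum of the simple roots indexed by $V$. It has connected support, and $\theta(H_p)\leq0$ for all $p$. So $N\theta$ is a root for every $N\geq1$ \cite[Lemma~5.3]{Kac}.

Choose a nonzero Lie monomial in the $E_p$ of weight $N\theta$. The same monomial in the $e_p$ has weight $N\sum_{p\in V}p=0$. Its image is the chosen monomial plus terms of smaller height. As $N$ varies, these images are linearly independent.
\end{proof}

\end{document}
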